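\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cd}{\bC^d}
\newcommand{\lrd}{L^2(\bR^d)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\duall}{\Lambda^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove an asymptotic converse of the density theorem for Gabor frames.
Let $\Lambda\subseteq\cd$ be a Haar random lattice of density one, real or
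complex, and let $g$ be any window that is localized on a scale polynomial
in $d$. With probability exponentially close to one, $g$ generates an almost
tight frame over $\alpha\Lambda$ as soon as $\alpha\le 1-C(\log d)/d$. In
particular, a typical complex lattice in high dimension is a sampling set for
the Bargmann-Fock space almost up to the critical dilation. At a fixed
density we show that the spectral distribution of the frame operator
converges to the Marchenko-Pastur law, uniformly over all Schwartz windows.
\end{abstract}

\title[Sampling on Random Lattices]{Sampling on Random Lattices in High
Dimension and a Universal Law for Multivariate Gabor Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We investigate how dense a \emph{typical} lattice in $\cd$ has to be in
order to allow stable sampling, and how stable the sampling then is.

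The first form of this question concerns the Bargmann-Fock space $\cF^2_d$,
the Hilbert space of entire functions on $\cd$ with norm
$\|F\|^2=\int_{\cd}|F(z)|^2e^{-\pi|z|^2}\,dz$. A lattice
$\Lambda\subseteq\cd$ is a \emph{sampling set} with bounds $A,B>0$, if
$$
A\|F\|^2\le\sum_{\lambda\in\Lambda}|F(\lambda)|^2e^{-\pi|\lambda|^2}
\le B\|F\|^2,\qquad F\in\cF^2_d .
$$

The second form concerns an arbitrary window $g\in\lrd$. For
$\lambda=\xi-i\eta$ put $\pi_\lambda g(x)=e^{2\pi i\eta\cdot x}g(x-\xi)$.
The Gabor family $\cG(g,\Lambda)=\{\pi_\lambda g:\lambda\in\Lambda\}$ is a
\emph{frame} with bounds $A,B>0$, if
$$
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,\pi_\lambda g\rangle|^2
\le B\|f\|^2,\qquad f\in\lrd .
$$
Under the Bargmann transform, sampling is the special case of the normalized
Gaussian window.

Let $\Lambda$ have density one. By the density theorem,
$\cG(g,\alpha\Lambda)$ is never a frame for $\alpha>1$, see \cite{G2,JL}.
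For $d=1$ and the Gaussian it is a frame for every $\alpha<1$, by the theorem
of Lyubarskii and Seip-Wallst\'en \cite{L1,SW}. This converse breaks down in
several variables. Gr\"ochenig and Lyubarskii \cite{GL} found \emph{complex
lattices} $A\bZ[i]^2$ of density $>1$ that are not sampling, and they asked
for a theory that goes beyond examples and counter-examples. Some lattices
of density $>1$ even carry no frame with a Schwartz window \cite{DLT,CP}.

The sufficient conditions that apply to typical lattices require a density
that is exponential in $d$. Luef and Wang \cite{LW} proved that almost every
lattice of density larger than $d^d/d!$ is sampling. For large $d$ this
corresponds to $\alpha<e^{-1/2}$, and their generic class contains no complex
lattice when $d\geq2$. Diagonal dominance in the Janssen representation
\cite{Jan}, averaged over lattices, reaches $\alpha<2^{-1/2}$ for the
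Gaussian and, by Lieb's inequality \cite{Lieb}, does no better for any other
window. Gr\"ochenig's criterion for triangular complex lattices \cite{G1}
comes arbitrarily close to the critical density. However, it requires a
lattice vector of length $<1$, and in high dimension such lattices are very
rare.

Our first contribution is that the critical dilation of a typical lattice is
asymptotically equal to one, whatever the window is
(Theorem~\ref{main} and Corollary~\ref{dilation}).

\medskip
\emph{Let $g$ be localized on a scale polynomial in $d$, and let $\Lambda$
be a random real or complex lattice of density one. If
$\alpha\le1-C(\log d)/d$, then with probability at least $1-2^{1-d}$ the
family $\cG(g,\alpha\Lambda)$ is a frame with $B/A=1+O(\alpha^{cd})$.}
\medskip

Thus a polynomial density replaces the exponential one. The result covers the
Gaussian, Hermite functions of polynomial degree, and the tensor powers of any
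Schwartz function. It needs neither analyticity nor total positivity of the
window. For comparison, the ratio $B/A$ for the Gaussian over
$\alpha\bZ[i]^d$ grows exponentially with $d$.

Our second contribution describes the transition region, where the density
$\delta=\alpha^{-2d}\ge1$ is fixed (Theorems~\ref{mp} and~\ref{correct}).

\medskip
\emph{For every normalized Schwartz window, the spectral distribution of the
frame operator is asymptotically the Marchenko-Pastur law on
$[(\sqrt\delta-1)^2,(\sqrt\delta+1)^2]$.}
\medskip

As a consequence, at any density $\delta>1$ every window in $\lrd$ is
exponentially close to a window whose frame bounds do not depend on $d$, and
we determine the best such bounds. At density one, the largest overlap of a
given window with the window of an orthonormal Gabor basis tends to
$8/(3\pi)$.

A model computation shows the mechanism. The $k$-th moment of the frame
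operator is an oscillating sum over closed $k$-gons in the adjoint lattice.
After averaging over the lattice, every pattern of linear relations among the
sides contributes an integral. For the Gaussian, the quadrilaterals
$(z,-z,w,-w)$ contribute $1$, whereas the crossing pattern $(z,w,-z,-w)$
contributes
$$
\iint e^{-\pi|z|^2-\pi|w|^2}e^{2\pi i\im(\bar z\cdot w)}\,dz\,dw=2^{-d}.
$$
The triangles contribute exactly $1$, although the integral of the absolute
value is $(4/3)^d$. We will evaluate all these integrals for all windows. The
non-crossing patterns always give $1$, and all others are exponentially small.

Several ideas come from elsewhere. Computing moments over random lattices in
high dimension is the method of Rogers \cite{Rog}, see also \cite{SS}. The
matrices of Section~3.1 are an instance of Wall's parametrization of
isometries \cite{Wall}, whose relation to non-crossing partitions is known
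from \cite{Biane,BW}. Orthogonal matrices acting on copies of a state govern
the moments of stabilizer states \cite{GNW}, and lattice moments are connected
with quantum designs in \cite{CH}. Rare bad configurations are removed before
taking traces, as in the work of Friedman and Bordenave on random graphs
\cite{Fr,Bor}. Commutative relatives of our results are the smooth lattice
coverings of polynomial density in \cite{ORW} and the Marchenko-Pastur law for
linear codes in \cite{BT}.

\medskip

Section~2 recalls the facts about Gabor frames and random lattices that we
use. Section~3 contains the expansion of the moments and the main estimates.
In Section~4 we prove the frame theorem. Section~5 treats lattices of fixed
density.

\section{Frames, Traces, and Random Lattices}

\subsection{Gabor frames in Bargmann-Fock space}

We write $z\cdot w=\sum z_jw_j$ and identify $\lrd$ with $\cF^2_d$ by the
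Bargmann transform \cite{G2}. The normalized Gaussian becomes the constant
$1$. The Hermite operator $H=\pi|x|^2-\frac1{4\pi}\sum\partial_{x_j}^2$ acts
on homogeneous polynomials of degree $N$ as multiplication by $N+d/2$. Up to
a unimodular factor, $\pi_z$ becomes the Fock shift
$$
\beta_zF(w)=e^{\pi\bar z\cdot w-\pi|z|^2/2}F(w-z),\qquad
\beta_z\beta_{z'}=e^{\pi i\im(\bar z\cdot z')}\beta_{z+z'} .
$$
Moyal's identity states that
$\int|\langle\beta_zF,G\rangle|^2dz=\|F\|^2\|G\|^2$. For a complex subspace
$Y$ with its Euclidean measure it implies
\begin{equation}\label{moyal}
\int_Y|\langle\beta_yF,G\rangle|^2\,dy\le\|F\|^2\|G\|^2 .
\end{equation}
Indeed, expand $F=\sum F_l\otimes E_l$ and $G=\sum G_l\otimes E_l$ in an
orthonormal basis $(E_l)$ of the Fock space of $Y^\perp$. Then the
$L^2(Y)$-norm in question is at most $\sum\|F_l\|\|G_l\|$.

For a window with $\|g\|=1$ we put $a(z)=\langle\beta_zg,g\rangle$. Then
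$a(-z)=\overline{a(z)}$ and
\begin{equation}\label{lieb}
|a|\le a(0)=1,\qquad\int|a|^2=1,\qquad\int|a|^4\le2^{-d}.
\end{equation}
The last estimate is Lieb's inequality \cite{Lieb}.

Let $\Lambda$ be a lattice of density $\delta\geq1$. We write
$C_gF=(\langle F,\beta_\lambda g\rangle)_{\lambda\in\Lambda}$ for the analysis
operator and $S_g=C_g^*C_g$ for the frame operator. The adjoint lattice
$$
\duall=\{\mu\in\cd:\im(\bar\mu\cdot\lambda)\in\bZ\text{ for all }
\lambda\in\Lambda\}
$$
has density $1/\delta$. For a bounded, rapidly decreasing function $b$ we set
$$
T[b]=\sum_{\mu\in\duall}b(\mu)\beta_{-\mu}.
$$
The following facts are known, see \cite{Jan,FK,JL} for (i) and (ii), and
\cite{Bek} for (iii).

\begin{prop}\label{known}
(i) If $g$ is a Schwartz function, then $S_g=\delta\,T[a]$.

(ii) $\cG(g,\Lambda)$ is a frame with bounds $A,B$, if and only if
$\cG(g,\duall)$ is a Riesz sequence with bounds $A/\delta,B/\delta$.

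(iii) There exists $h\in\lrd$ with $S_h=I$.
\end{prop}

\subsection{The trace}

Fix a unit vector $F$. For a bounded operator $T$ that commutes with all
$\beta_\lambda$, $\lambda\in\Lambda$, let
\begin{equation}\label{trace}
\tau(T)=\delta\int_{\cd/\Lambda}\langle T\beta_zF,\beta_zF\rangle\,dz .
\end{equation}
Then $\tau$ is positive, $\tau(I)=1$, and $\tau(\beta_\mu)=0$ for
$\mu\in\duall\setminus\{0\}$. In particular, $\tau$ is a trace on the
$C^*$-algebra generated by the $\beta_\mu$, $\mu\in\duall$. If $S_g$ is
bounded, then periodizing Moyal's identity gives
\begin{equation}\label{norms}
\delta\|Tg\|^2=\delta\int_{\cd/\Lambda}\sum_{\lambda\in\Lambda}
|\langle T^*\beta_zF,\beta_\lambda g\rangle|^2dz=\tau(TS_gT^*).
\end{equation}
Taking for $g$ the window of Proposition~\ref{known}(iii), we see that $\tau$
does not depend on $F$. The \emph{spectral distribution} of $S_g$ is the
probability measure $\nu_g$ defined by $\int f\,d\nu_g=\tau(f(S_g))$.

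\subsection{Random lattices}

Write $\cO=\bZ[i]$. A \emph{random lattice of density $\delta$} is
$\Lambda=\delta^{-1/2d}A\,\cO^d$, where $A$ is distributed according to the
invariant probability measure on
$$
\mathrm{SL}(2d,\bR)/\mathrm{SL}(2d,\bZ)\quad\text{(real case)}
\qquad\text{or}\qquad
\mathrm{SL}(d,\bC)/\mathrm{SL}(d,\cO)\quad\text{(complex case)}.
$$
All our results hold in both cases. The passage to $\duall$ is induced by the
automorphism $A\mapsto i(A^*)^{-1}i^{-1}$, which preserves the discrete
subgroup. Hence $\duall$ is a random lattice of density $1/\delta$.

We need the mean value formula of Siegel and Rogers. See \cite{Rog} for the
real case and \cite{Kim,GSV} for number fields.

\begin{prop}\label{rogers}
Let $\Gamma$ be a random lattice of density $\rho$, let $1\le r<d$, and let
$f\geq0$ be a Borel function on $(\cd)^r$. Then
$$
\bE\sum f(v_1,\dots,v_r)=\rho^r\int f ,
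$$
where the sum runs over the $r$-tuples in $\Gamma$ that are linearly
independent over $\bZ$ in the real case, and over $\cO$ in the complex case.
\end{prop}

\section{An Expansion of the Moments via Sublattices}

The commutation relations give
\begin{equation}\label{polygon}
\tau(T[b]^k)=\sum_{\substack{\mu_1,\dots,\mu_k\in\duall\\ \mu_1+\dots+\mu_k=0}}
\chi(\mu)\prod_{j=1}^kb(\mu_j),\qquad
\chi(z)=\exp\Big(\pi i\sum_{j<l}\im(\bar z_j\cdot z_l)\Big).
\end{equation}
We estimate the mean value of this sum according to the following plan.
\begin{enumerate}
\item Encode the linear relations among the $\mu_j$ by a sublattice of
$\cO^k$, and attach a unitary matrix to every sublattice.
\item Count the sublattices by the denominators of these matrices.
\item Evaluate the integral that belongs to a sublattice.
\item Improve the estimate when the large values of $a$ are removed.
\end{enumerate}

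\subsection{Sublattices and their unitary matrices}

Let $L=\{x\in\cO^k:\sum x_j=0\}$. By a \emph{sublattice} we mean an
$\cO$-submodule $M\subseteq L$, of any rank $r=r(M)\geq0$, such that
$M=\bC M\cap\cO^k$. Here $\bC M$ is the complex span. Every basis
$m_1,\dots,m_r$ of $M$ extends to a basis of $\cO^k$. The form
$$
Q(x,y)=\sum_{j\ge l}\bar x_jy_l
$$
satisfies
\begin{equation}\label{sym}
Q(x,y)+\overline{Q(y,x)}=\bar x\cdot y,\qquad x,y\in\bC L .
\end{equation}
In particular $\re Q(x,x)=|x|^2/2$, so $Q$ is non-degenerate on every
subspace of $\bC L$. We set
$$
\Delta(M)=\det\big(Q(m_j,m_l)\big),\qquad n(M)=|\Delta(M)|^2,\qquad
G(M)=\det(\bar m_j\cdot m_l).
$$
These numbers do not depend on the basis, and they equal $1$ for $M=0$. Both
$n(M)$ and $G(M)$ are positive integers. Define $P_M:\bC^k\to\bC M$ and $U_M$
by
\begin{equation}\label{defP}
Q(x,P_Mw)=\bar x\cdot w\quad\text{for all }x\in M,\qquad U_M=I-P_M .
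\end{equation}
The \emph{denominator} of a unitary matrix $U$ with entries in $\mathbb Q(i)$
is the index of $\{w\in\cO^k:Uw\in\cO^k\}$ in $\cO^k$. For a partition $\cP$
of $\{1,\dots,k\}$, let $M_\cP$ consist of all $x\in\cO^k$ whose sum over each
block vanishes. Its rank is $k-|\cP|$.

\begin{lemma}\label{unitary}
(i) $U_M$ is unitary, fixes $\one=(1,\dots,1)$, and has denominator $n(M)$.
The range of $I-U_M$ is $\bC M$.

(ii) $n(M)=1$, if and only if $M=M_\cP$ for a non-crossing partition $\cP$.
In this case $\Delta(M)=1$ and $U_M$ is a permutation matrix.

(iii) If $\gamma$ is the cyclic shift $e_j\mapsto e_{j+1}$, then
$\rk(I-U_M)+\rk(\gamma-U_M)\le k-1$.
\end{lemma}

\begin{proof}
(i) For $x=P_Mw$ we have $|w-x|^2=|w|^2-2\re Q(x,x)+|x|^2=|w|^2$. Clearly
$P_M\one=0$. The map $w\mapsto(\bar m_j\cdot w)_j$ sends $\cO^k$ onto $\cO^r$,
so $P_M$ is onto $\bC M$. For $w\in\cO^k$, the vector $U_Mw$ is integral
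exactly when $P_Mw\in M$, that is, when $(\bar m_j\cdot w)_j$ lies in the
image of $\cO^r$ under the matrix $(Q(m_j,m_l))$. This image has index $n(M)$.

(ii) Arrange the indices on a circle. For $j\ne l$ let $(j,l)$ be the open arc
from $j$ to $l$. For $x\in L$,
\begin{equation}\label{arc}
Q(x,e_j-e_l)=\bar x_j+\sum_{p\in(j,l)}\bar x_p .
\end{equation}
If $n(M)=1$, then $U_M$ is integral, unitary, and fixes $\one$. So
$U_Me_j=e_{\sigma j}$ for a permutation $\sigma$, and by (i) $M=M_\cP$, where
$\cP$ is the partition into the cycles of $\sigma$. By \eqref{defP} and
\eqref{arc}, every arc $(j,\sigma j)$ with $\sigma j\neq j$ is a union of
blocks. Hence $\cP$ is non-crossing.

Conversely, let $\cP$ be non-crossing, and let $\sigma j$ be the cyclic
successor of $j$ in its block. Then \eqref{arc} shows that
$P_{M_\cP}e_j=e_j-e_{\sigma j}$, so the denominator is $1$. In a real basis of
$M_\cP$ the matrix of $Q$ is real with positive definite symmetric part. Its
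determinant is therefore positive, and so equals $1$.

(iii) The partition with one block gives $U_L=\gamma$. Thus
$\gamma-U_M=P_M-P_L$ takes its values in $\{y\in\bC L:Q(M,y)=0\}$, which has
dimension $k-1-r$.
\end{proof}

\subsection{Counting sublattices}

For sublattices $M'\subseteq M$ let $M''=\{y\in M:Q(M',y)=0\}$. Then
$\bC M=\bC M'\oplus\bC M''$. We define the \emph{height} of $M$ by
$$
\hgt(M)=\min_{M'\subseteq M}\max\{n(M'),G(M'')\}.
$$
The choice $M'=0$ shows that $\hgt(M)\le G(M)$.

\begin{lemma}\label{count}
There is an absolute constant $C_1\geq1$ such that, for all $k,n\ge1$, at most
$(2n)^{C_1k}$ sublattices have $n(M)=n$, and at most $k!\,(2n)^{C_1k}$
sublattices have $\hgt(M)=n$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} A lattice of rank $2k$ over $\bZ$ has at most $n^{2k}$
subgroups of index $n$, as one sees by descending through subgroups of prime
index. By duality it lies in at most $n^{2k}$ lattices with index $n$. If $U$
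has denominator $n$, then $U\cO^k\cap\cO^k$ has index $n$ in both $\cO^k$ and
$U\cO^k$. So there are at most $n^{4k}$ possibilities for $U\cO^k$. Each of
them determines $U$ up to one of the $4^kk!$ unitary matrices over $\cO$.

Now fix a matrix $U=U_{M_0}$ of denominator $n$. If $U_M\cO^k=U\cO^k$, then
$U_M=U\sigma$ with a permutation matrix $\sigma$, since both matrices fix
$\one$. Moreover, $U_M$ determines $M$. We show that at most $C^kk^{4n}$
permutations can occur.

\textbf{Step 2.} \emph{There is an invertible monomial matrix $V$ with
$\rk(U-V)\le2n$.}
Call $j$ and $l$ equivalent if $U(e_j-e_l)\in\cO^k$. There are at most $n$
classes. Fix a class and an element $l$ of it. The vectors $U(e_j-e_l)$, for
the other $j$ in the class, are integral with squared length $2$ and
coordinate sum $0$. So each is of the form $u(e_p-e_q)$ with a unit $u$. Any
two of them have inner product $1$. They therefore share exactly one position
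and have the same entry there. Write two of them as $u(e_{p}-e_q)$ and
$u(e_{p'}-e_q)$. A third one that avoids the position $q$ would be
$u(e_p+e_{p'})$, which is impossible.

Consequently $U(e_j-e_l)=u(e_{\rho(j)}-e_{\rho(l)})$ on each class, for some
map $\rho$ and a unit $u$ that depends on the class. Define
$V_0e_j=ue_{\rho(j)}$. The columns of $U-V_0$ are constant on classes, so
$\rk(U-V_0)\le n$. Since $U$ is invertible, $\rho$ takes at least $k-n$
values. We obtain $V$ by changing at most $n$ columns of $V_0$.

\textbf{Step 3.} If $U\sigma=U_M$, then by Lemma~\ref{unitary}(iii)
$$
\rk(I-V\sigma)+\rk(I-\gamma^{-1}V\sigma)\le k-1+4n .
$$
The fixed space of a monomial matrix has dimension at most the number $\cyc$
of cycles of the underlying permutation. So the permutation $\theta$
underlying $V\sigma$, which determines $\sigma$, satisfies
$\cyc(\theta)+\cyc(\gamma^{-1}\theta)\ge k+1-4n$. Let $Z$ be a $k\times k$
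matrix of independent standard complex Gaussians. Wick's formula \cite{NS}
and the Gaussian tail bound for $\|Z\|$ \cite[Thm.~4.4.5]{Ver} give
$$
\sum_{\theta}k^{\cyc(\theta)+\cyc(\gamma^{-1}\theta)}
=\bE\operatorname{tr}(ZZ^*)^k\le k\,\bE\|Z\|^{2k}\le C^kk^{k+1},
$$
where the sum is over all permutations. This yields the bound $C^kk^{4n}$.

\textbf{Step 4.} The number of $M$ with $n(M)=n$ is thus at most
$n^{4k}\min\{k!,C^kk^{4n}\}$. If $n\ge\sqrt k$, then $k!\le n^{2k}$. Otherwise
$k^{4n}\le e^{8k}$. This proves the first assertion.

A sublattice $M''$ is determined by the orthogonal reflection in $\bC M''$.
By the argument of Lemma~\ref{unitary}(i), applied to the standard inner
product, this reflection has denominator at most $G(M'')^2$. By Step~1, at
most $4^kk!\,n^{8k+2}$ sublattices satisfy $G(M'')\le n$. The pair $(M',M'')$
determines $M$, so the second assertion follows after enlarging $C_1$.
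\end{proof}

From now on $c_0=1/(16C_1)$ and $d\ge d_0$, where $d_0\geq16$ is a
sufficiently large absolute constant. If $k\le c_0d$ and $n\geq2$, then
$(2n)^{C_1k}\le n^{d/8}$. Hence, with $C_2=2^{C_1+1}$,
\begin{equation}\label{sums}
\sum_{M:\,n(M)\ge2}n(M)^{-d/2}\le2^{-d/4},\qquad
\sum_M\hgt(M)^{-d/4}\le(C_2k)^k .
\end{equation}

\subsection{The integral of a sublattice}

We regard $z=(z_1,\dots,z_k)\in(\cd)^k$ as an element of $\bC^k\otimes\cd$. The
form $Q$ and the matrices $U_M$ extend to this space in the obvious way. Put
$$
\int_Mf=\int_{(\cd)^r}f(m_1\otimes v_1+\dots+m_r\otimes v_r)\,dv,\qquad
I_M[b]=\int_M\chi(z)\prod_{j=1}^kb(z_j).
$$
The measure used here is $G(M)^{-d}$ times the Euclidean measure of
$\bC M\otimes\cd$.

\begin{prop}\label{expansion}
Let $\Lambda$ be a random lattice of density $\delta$, let $k\le c_0d$, and
let $f$ be a bounded, rapidly decreasing Borel function on $(\cd)^k$. Then
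$$
\bE\sum_{\substack{\mu_1,\dots,\mu_k\in\duall\\ \mu_1+\dots+\mu_k=0}}f(\mu)
=\sum_M\delta^{-r(M)}\int_Mf .
$$
The sum runs over all sublattices in the complex case, and over those with a
basis in $\bZ^k$ in the real case. In particular,
$\bE\,\tau(T[b]^k)=\sum_M\delta^{-r(M)}I_M[b]$.
\end{prop}

\begin{proof}
In a basis of $\duall$, the tuple $\mu$ is a matrix with $k$ rows and entries
in $\cO$ (in $\bZ$ in the real case). Let $M$ be the smallest sublattice that
contains its columns. The tuples with a given $M$ are exactly the sums
$\sum m_l\otimes v_l$ with linearly independent $v_1,\dots,v_r\in\duall$, where
the basis $(m_l)$ is chosen in $\bZ^k$ in the real case. For $f\geq0$ the
formula now follows from Proposition~\ref{rogers}. The general case follows by
linearity, because $\int_M|f|\le C_fG(M)^{-d}$ is summable by \eqref{sums}.
\end{proof}

The next identity is the reason why our results do not depend on the window.
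The shift $\beta_z$ now acts on $\cF^2_{kd}$, the $k$-fold tensor power of
$\cF^2_d$.

\begin{lemma}\label{key}
For Schwartz functions $\Psi,\Psi'\in\cF^2_{kd}$,
$$
\int_M\chi(z)\langle\beta_z\Psi,\Psi'\rangle
=\Delta(M)^{-d}\langle\Psi\circ U_M,\Psi'\rangle .
$$
Consequently, every normalized Schwartz window satisfies
$|I_M[a]|\le n(M)^{-d/2}$, and $I_M[a]=1$ whenever $n(M)=1$.
\end{lemma}

\begin{proof}
If $\sum z_j=0$, then $\chi(z)=e^{-\pi i\im Q(z,z)}$, and so by \eqref{sym}
\begin{equation}\label{twisted}
\chi(z)\beta_z\Psi(w)=e^{\pi\bar z\cdot w-\pi Q(z,z)}\Psi(w-z).
\end{equation}
If the matrix $K$ has positive definite Hermitian part, then
$$
\int_{\bC^r}e^{\pi(-\bar v\cdot Kv+\bar v\cdot u+p\cdot v)}\,dv
=(\det K)^{-1}e^{\pi p\cdot K^{-1}u}.
$$
We use this with $K=(Q(m_j,m_l))$ in each of the $d$ coordinates. If $\Psi$ is
the exponential of a linear form, the integral of \eqref{twisted} over $M$ is
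then $\Delta(M)^{-d}\Psi(w-P_Mw)$. This is the assertion for the normalized
reproducing kernels $\Psi=\beta_u1$ and $\Psi'=\beta_{u'}1$. In general
$\Psi=\int\langle\Psi,\beta_u1\rangle\beta_u1\,du$ with an integrable
coefficient, and likewise for $\Psi'$. Fubini's theorem applies, because
$|\langle\beta_z\beta_u1,\beta_{u'}1\rangle|=e^{-\pi|z+u-u'|^2/2}$.

Finally take $\Psi=\Psi'=g^{\otimes k}$. Composition with $U_M$ is unitary on
$\cF^2_{kd}$, and it fixes $g^{\otimes k}$ when $U_M$ is a permutation.
\end{proof}

\subsection{Truncation}

Lemma~\ref{key} does not suffice to bound $\|T[a]-I\|$. The high moments of
$T[a]-I$ are distorted by the rare lattices for which $|a|$ is large at some
non-zero point of $\duall$. We therefore remove the large values of $a$, and we
have to show that the cancellation survives.

\begin{prop}\label{trunc}
Let $g$ be a normalized Schwartz window and $0<\eta<1$. Let $b=a$ on the set
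where $|a|\le\eta$, and $b=0$ elsewhere. Then every sublattice $M$ of rank $r$
satisfies
$$
|I_M[b]|\le2^k\eta^{-2r}\hgt(M)^{-d/2}
\qquad\text{and}\qquad
|I_M[b]|\le2^k\eta^{k-3r}.
$$
\end{prop}

\begin{proof}
Let $\Omega=\{|a|>\eta\}$ and $u=a1_\Omega$, so that $b=a-u$. By \eqref{lieb},
$|\Omega|\le\eta^{-2}$ and $\|u\|_1\le\eta^{-1}$.

\textbf{Step 1.} \emph{Freezing some of the variables.}
For $J\subseteq\{1,\dots,k\}$ let $q=\rk J$ be the rank of the coordinate
functionals $x\mapsto x_j$, $j\in J$, on $M$. A \emph{basis} of $J$ is a
maximal subset for which these functionals are independent. Put
$M'=\{x\in M:x_j=0\text{ for }j\in J\}$, with complement $M''$ as in
Section~3.2. Complete a basis of $M'$ to a basis of $M$ by vectors
$m_1,\dots,m_q$, and let $\tilde m_l$ be the projection of $m_l$ to $\bC M''$
along $\bC M'$. Then
$$
\int_Mf=\int_{(\cd)^q}\Big(\int_{M'}f(\,\cdot+y)\Big)dv,\qquad
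y=\sum_{l=1}^q\tilde m_l\otimes v_l .
$$
The variables $z_j=y_j$, $j\in J$, are constant in the inner integral, and they
are linear in $v$ with coefficients in $\cO$. Hence, for every basis $D$ of
$J$, the map $v\mapsto(z_j)_{j\in D}$ has Jacobian at least $1$.

For $z'\in\bC M'\otimes\cd$ we have $Q(z',y)=0$. So \eqref{sym} and
\eqref{twisted} give
$\chi(z'+y)\beta_{z'+y}=\chi(z')\chi(y)\beta_{z'}\beta_y$. Let $\Psi,\Psi'$ be
Schwartz functions of norm one, and let $\Phi(v)$ be the inner integral of
$\chi(z)\langle\beta_z\Psi,\Psi'\rangle$. By Lemma~\ref{key},
\begin{equation}\label{fibre}
|\Phi(v)|=n(M')^{-d/2}\,\big|\langle\beta_y\Psi,\Psi'\circ U_{M'}^{-1}\rangle\big|
\le n(M')^{-d/2}.
\end{equation}

The $\cO$-span $\tilde M$ of the $\tilde m_l$ contains $M''$ with index
$[M:M'+M'']$. This index is at most $n(M')$. Indeed, send $x\in M$ to the
functional $Q(\cdot,x)$ on $M'$, taken modulo the functionals that come from
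$x\in M'$. The target group has order $n(M')$, and the kernel is $M'+M''$. The
Gram determinant of $\tilde M$ is therefore at least $G(M'')/n(M')$. Now
\eqref{moyal} and \eqref{fibre} yield
\begin{equation}\label{fibre2}
\int|\Phi(v)|^2dv\le G(M'')^{-d}.
\end{equation}

\textbf{Step 2.} \emph{The first estimate.}
Insert $b=a-a1_\Omega$ in every factor and take $\Psi=\Psi'=g^{\otimes k}$. We
obtain $2^k$ terms, indexed by the sets $J$. Up to sign, the term $J$ is the
integral of $\Phi$ over $\{v:z_j\in\Omega\text{ for all }j\in J\}$. This set
has measure at most $\eta^{-2q}$. By \eqref{fibre}, \eqref{fibre2} and the
Cauchy-Schwarz inequality, the term is bounded by
$$
\min\{\eta^{-2q}n(M')^{-d/2},\ \eta^{-q}G(M'')^{-d/2}\}
\le\eta^{-2r}\hgt(M)^{-d/2}.
$$

\textbf{Step 3.} \emph{The second estimate.}
Choose $J_0$ so that $|J_0|-2\rk J_0$ is maximal. Then
$|J_0|-2\rk J_0\ge k-2r$, and
$$
|J_0\setminus J_1|\ge2(\rk J_0-\rk J_1)\qquad\text{for all }J_1\subseteq J_0 .
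$$
By Edmonds' base packing theorem for matroids \cite{Ed}, this condition is
equivalent to the existence of two disjoint bases $D_1,D_2$ of $J_0$.

This time we insert $b=a-u$ only for $j\notin J_0$. We obtain at most $2^k$
terms
$$
\pm\int_M\chi(z)\prod_{j\in J_0}b(z_j)\prod_{j\in J\setminus J_0}u(z_j)
\prod_{j\notin J}a(z_j),\qquad J\supseteq J_0 .
$$
Apply Step~1 to $J$ and fix $v$. Let $\Psi=g^{\otimes k}$, and let $\Psi'$ be
the tensor product with factors $\beta_{y_j}g$ for $j\in J$ and $g$ for
$j\notin J$. In the inner integral we then have
$\langle\beta_z\Psi,\Psi'\rangle=\prod_{j\notin J}a(z_j)$. By \eqref{fibre}, the
term is therefore bounded by
$$
\int\prod_{j\in J_0}|b(z_j)|\prod_{j\in J\setminus J_0}|u(z_j)|\,dv .
$$
Choose $D\subseteq J\setminus J_0$ such that $D_1\cup D$ is a basis of $J$. Then
$D_2\cup D$ is also a basis. We use $|b|\le\eta$ outside $D_1\cup D_2$,
$|u|\le1$ outside $D$, and the Cauchy-Schwarz inequality. The result is at
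most
$$
\eta^{k-2r}\prod_{l=1}^2\Big(\int\prod_{j\in D_l}|b(z_j)|^2
\prod_{j\in D}|u(z_j)|\,dv\Big)^{1/2}
\le\eta^{k-2r}\|u\|_1^{|D|}\le\eta^{k-3r}.\qedhere
$$
\end{proof}

\section{Frames and Sampling up to the Critical Dilation}

We now apply the moment estimates to prove the main theorem.

\begin{tm}\label{main}
There are absolute constants $s,C,c,d_0>0$ with the following property. Let
$d\ge d_0$ and let $g\in\lrd$ satisfy
\begin{equation}\label{loc}
\|g\|=1,\qquad\|H^sg\|\le R^s .
\end{equation}
Let $\Lambda$ be a random real or complex lattice of density $\delta\ge R^C$.
Then, with probability at least $1-2^{1-d}$, the family $\cG(g,\Lambda)$ is a
frame with bounds $\delta(1-\delta^{-c})$ and $\delta(1+\delta^{-c})$.
\end{tm}

Condition \eqref{loc} forces $R\ge d/2$, and the Gaussian satisfies it with
$R=d/2$. By Minkowski's inequality, the tensor powers of a fixed normalized
Schwartz function satisfy it with $R=O(d)$.

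For the proof we fix an even integer $k$ with $c_0d/2\le k\le c_0d$ and put
$\kappa=12/c_0$. Since $k$ is proportional to $d$, the $k$-th moment controls
the operator norm up to a polynomial factor.

\begin{lemma}\label{norm}
Let $\delta\geq1$, $N\ge d$, and let $g\in\cF^2_d$ be a normalized polynomial of
degree at most $N$. Let $b$ be a Borel function with $|b|\le|a|$,
$b(-z)=\overline{b(z)}$, and $\bE\,\tau(T[b]^k)\le t^k$. Then, with probability
at least $1-3N^{-d}$,
$$
\|T[b]\|\le N^\kappa t+1/N .
$$
\end{lemma}

\begin{proof}
The adjoint of $\partial_j$ in $\cF^2_d$ is multiplication by $\pi w_j$. Hence
$a(z)=e^{-\pi|z|^2/2}\langle e^{-z\cdot\partial}g,e^{z\cdot\partial}g\rangle$,
and $z\cdot\partial$ has norm at most $\sqrt{\pi N}|z|$ on the polynomials of
degree at most $N$. Consequently
$$
|a(z)|\le\exp\big(-\pi|z|^2/2+2\sqrt{\pi N}|z|\big),\qquad
\int_{|z|>N}|a|\le4^de^{-\pi N^2/8}\le e^{-N^2/4}.
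$$
The ball $\{|z|\le kN\}$ has volume at most $N^{4d}/2$. By
Proposition~\ref{rogers} and Markov's inequality, each of the estimates
$$
\sum_{\mu\in\duall,\,|\mu|>N}|b(\mu)|\le e^{-N^2/8},\quad
\#\{\mu\in\duall:|\mu|\le kN\}\le N^{5d},\quad
\tau(T[b]^k)\le N^dt^k
$$
fails with probability at most $N^{-d}$. Assume that all three hold.

Let $X$ be the part of $T[b]$ with $|\mu|\le N$. It is self-adjoint, and
$X^{k/2}=\sum_{|\mu|\le kN}x_\mu\beta_\mu$ with $\sum|x_\mu|^2=\tau(X^k)$.
Therefore
$$
\|X\|^k\le\Big(\sum|x_\mu|\Big)^2\le N^{5d}\,\tau(X^k).
$$
Minkowski's inequality for the trace $\tau$ gives
$\tau(X^k)^{1/k}\le N^{d/k}t+e^{-N^2/8}$. Since $6d/k\le\kappa$, we obtain
$\|T[b]\|\le N^\kappa t+(N^\kappa+1)e^{-N^2/8}$. The last term is at most $1/N$
for $N\geq d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In the first two steps $g$ is a normalized polynomial of degree at most $N$,
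where $N\ge d$.

\textbf{Step 1.} \emph{An upper bound.} There are at most $4^k$ non-crossing
partitions. By Proposition~\ref{expansion}, Lemma~\ref{key} and \eqref{sums},
$\bE\,\tau(T[a]^k)\le4^k+1\le5^k$. So, with probability at least $1-3N^{-d}$,
\begin{equation}\label{bessel}
\|\delta^{-1}S_g\|\le6N^\kappa .
\end{equation}

\textbf{Step 2.} \emph{Near tightness.} Let $\eta=\delta^{-1/4}$, and let $b$ be
the truncation of Proposition~\ref{trunc}. By Proposition~\ref{rogers} and
\eqref{lieb}, the probability that $|a(\mu)|>\eta$ for some
$\mu\in\duall\setminus\{0\}$ is at most
$\delta^{-1}\eta^{-4}\int|a|^4\le2^{-d}$. Outside this event,
$\delta^{-1}S_g=I+T[b]$.

The geometric mean of the two estimates in Proposition~\ref{trunc} gives
$$
\delta^{-r}|I_M[b]|\le2^k\eta^{4r}\eta^{k/2-5r/2}\hgt(M)^{-d/4}
\le2^k\eta^{k/2}\hgt(M)^{-d/4}.
$$
By \eqref{sums}, $\bE\,\tau(T[b]^k)\le(2C_2d\,\delta^{-1/8})^k$. So, with
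probability at least $1-2^{-d}-3N^{-d}$,
\begin{equation}\label{tight}
\|\delta^{-1}S_g-I\|\le2C_2N^{\kappa+1}\delta^{-1/8}+1/N .
\end{equation}

\textbf{Step 3.} \emph{General windows.} Put $s=\kappa+2$ and $C=32(\kappa+3)$,
and define $N$ by $N^{\kappa+3}=\delta^{1/8}$. Then $N\ge R^4\ge d$, and the
right-hand side of \eqref{tight} is at most $2/N$. Let $N_j=2^jN$ and write
$g=\sum_{j\geq0}g_j$, where $g_0$ collects the terms of degree at most $N$ and
$g_j$ those of degree in $(N_{j-1},N_j]$. By \eqref{loc},
$$
\|g_j\|\le(2R/N_j)^s\le N_j^{-s/2}=N_j^{-\kappa/2-1},\qquad j\ge1 .
$$
In particular $1-1/N\le\|g_0\|\le1$.

Apply \eqref{tight} to $g_0/\|g_0\|$. Apply \eqref{bessel}, with $N_j$ in place
of $N$, to $g_j/\|g_j\|$ for every $j\ge1$ with $g_j\ne0$. The total
probability of failure is at most
$2^{-d}+3\sum_{j\ge0}N_j^{-d}\le2^{1-d}$. When all these estimates hold,
$$
\sum_{j\ge1}\delta^{-1/2}\|C_{g_j}\|\le\sum_{j\ge1}\sqrt6/N_j=\sqrt6/N .
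$$
It follows that $\delta^{-1/2}\|C_gF\|=(1+O(1/N))\|F\|$ for all $F$, with an
absolute implied constant. For $d\geq d_0$ we obtain the frame bounds
$\delta(1\pm N^{-1/2})$. This is the assertion with $c=1/(16(\kappa+3))$.
\end{proof}

\begin{cor}\label{dilation}
Let $d\geq d_0$, let $g$ satisfy \eqref{loc}, and let $\Lambda$ be a random real
or complex lattice of density one. For a given $\alpha>0$, each of the
following statements holds with probability at least $1-2^{1-d}$.

(i) If $\alpha\le R^{-C/2d}$, then $\cG(g,\alpha\Lambda)$ is a frame with bounds
$\alpha^{-2d}(1\pm\alpha^{2cd})$.

(ii) If $\alpha\ge R^{C/2d}$, then $\cG(g,\alpha\Lambda)$ is a Riesz sequence with
bounds $1\pm\alpha^{-2cd}$.

In particular, with $R=d/2$, the lattice $\alpha\Lambda$ is a sampling set for
$\cF^2_d$ in case (i) and an interpolating set in case (ii).
\end{cor}

\begin{proof}
The lattice $\alpha\Lambda$ has density $\alpha^{-2d}$, which gives (i). For (ii),
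apply Theorem~\ref{main} to the adjoint lattice and use
Proposition~\ref{known}(ii).
\end{proof}

If $R$ is polynomial in $d$, both thresholds are $1+O((\log d)/d)$. They still
tend to $1$ when $R=e^{o(d)}$.

\section{A Universal Law at Fixed Density}

We now keep the density $\delta\ge1$ fixed and let $d$ tend to infinity. No
bound on the localization of the window is needed in this section. Put
$$
A_\delta=(\sqrt\delta-1)^2,\qquad B_\delta=(\sqrt\delta+1)^2 .
$$
The Marchenko-Pastur law is the probability measure
$$
d\omega_\delta(t)=\frac{\sqrt{(B_\delta-t)(t-A_\delta)}}{2\pi t}\,dt,\qquad
A_\delta\le t\le B_\delta .
$$
Its $k$-th moment is $q_k=\sum_\cP\delta^{|\cP|}$, where $\cP$ runs over the
non-crossing partitions of $\{1,\dots,k\}$, see \cite{NS}. We write
$K_\eps=[A_\delta-\eps,B_\delta+\eps]$.

\begin{tm}\label{mp}
Let $\Lambda$ be a random real or complex lattice of density $\delta\geq1$. The
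following statements hold uniformly over all Schwartz windows with $\|g\|=1$.

(i) For every continuous function $f$ of polynomial growth,
$\int f\,d\nu_g\to\int f\,d\omega_\delta$ in probability as $d\to\infty$.

(ii) For every $\eps>0$ there is $c'=c'(\delta,\eps)>0$ such that, for all large
$d$,
$$
\bE\int_{t\notin K_\eps}(1+t)\,d\nu_g(t)\le e^{-c'd}.
$$
\end{tm}

\begin{proof}
Let $k\le c_0d$. By Proposition~\ref{expansion},
$\bE\,\tau(S_g^k)=\sum_M\delta^{k-r(M)}I_M[a]$. By Lemmas~\ref{unitary}
and~\ref{key}, the terms with $n(M)=1$ add up to $q_k$. The other terms are
controlled by \eqref{sums}, so that
\begin{equation}\label{moments}
|\bE\,\tau(S_g^k)-q_k|\le\delta^k2^{-d/4}.
\end{equation}

Now let $2k\le c_0d$. Then $\delta^{-2k}\tau(S_g^k)^2$ is the sum
\eqref{polygon} with $2k$ factors, restricted to $\mu_1+\dots+\mu_k=0$, because
$\chi$ factors on this set. In Proposition~\ref{expansion} only the sublattices
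on which $x_1+\dots+x_k=0$ contribute. Those with $n(M)=1$ correspond to pairs
of non-crossing partitions of the two halves. Hence
$|\bE\,\tau(S_g^k)^2-q_k^2|\le\delta^{2k}2^{-d/4}$. Every moment of $\nu_g$ thus
converges in mean square, uniformly in $g$. Since $\omega_\delta$ has compact
support, (i) follows by the method of moments.

For (ii), let $p(t)=(t-1-\delta)/(2\sqrt\delta)$. Then $|p|\le1$ on the support
of $\omega_\delta$, and \eqref{moments} gives
$$
\bE\int p^k\,d\nu_g\le1+(1+2\delta)^k2^{-d/4}.
$$
Let $k$ be the largest even integer with $k\le c_0d$ and
$(1+2\delta)^k\le2^{d/4}$. For $t\notin K_\eps$ we have
$|p(t)|\ge1+\eps/(2\sqrt\delta)$ and $1+t\le C_\delta\,p(t)^2$. The expectation
in (ii) is therefore at most $2C_\delta(1+\eps/(2\sqrt\delta))^{2-k}$, and $k$
grows linearly with $d$.
\end{proof}

Theorem~\ref{mp} leads to a converse of the density theorem for all square
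integrable windows, up to an exponentially small correction of the window.

\begin{tm}\label{correct}
Let $\Lambda$ be a random real or complex lattice of density $\delta\geq1$. The
following statements hold uniformly over all $g\in\lrd$ with $\|g\|=1$.

(i) Let $\delta>1$ and $0<\eps<A_\delta$. There is $c''>0$ such that for large
$d$, with probability at least $1-e^{-c''d}$, some window $\tilde g$ with
$\|g-\tilde g\|\le e^{-c''d}$ generates a frame over $\Lambda$ with bounds
$A_\delta-\eps$ and $B_\delta+\eps$.

(ii) These bounds are optimal. For every $\eps>0$ there is $\eps'>0$ such that,
with probability tending to one, the bounds $A,B$ of every frame
$\cG(\tilde g,\Lambda)$ with $\|g-\tilde g\|\le\eps'$ satisfy
$A\le A_\delta+\eps$ and $B\ge B_\delta-\eps$.

(iii) Let $\delta=1$. The maximum of $|\langle g,h\rangle|$ over all $h$ for which
$\cG(h,\Lambda)$ is an orthonormal basis converges in probability to
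$8/(3\pi)$.
\end{tm}

\begin{proof}
After changing $g$ by at most $e^{-d}$ in norm, we may assume that $g$ is a
Schwartz function. Write $S=S_g$. We first show that
\begin{equation}\label{polar}
g=S^{1/2}h\quad\text{for some window $h$ with }S_h=I .
\end{equation}
Choose $h_0$ with $S_{h_0}=I$. Both $C_g$ and the isometry $C_{h_0}$ intertwine
the shifts $\beta_\lambda$ with the projective regular representation of
$\Lambda$ on $\ell^2(\Lambda)$. The commutant of this representation is a
finite von Neumann algebra. So the polar decomposition of $C_gC_{h_0}^*$ can be
written as $W\,C_{h_0}S^{1/2}C_{h_0}^*$ with a \emph{unitary} $W$ in the
commutant. The isometric intertwiner $WC_{h_0}$ is the analysis operator of a
window $h$, and $C_g=C_hS^{1/2}$. This proves \eqref{polar}.

(i) Let $f(t)$ be the point of $K_\eps$ nearest to $t$, and put
$\tilde g=f(S)^{1/2}h$. Then $S_{\tilde g}=f(S)$, which gives the frame bounds. By
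\eqref{norms},
$$
\delta\|g-\tilde g\|^2=\int\big(\sqrt t-\sqrt{f(t)}\big)^2d\nu_g
\le\int_{t\notin K_\eps}(A_\delta+t)\,d\nu_g .
$$
Now apply Theorem~\ref{mp}(ii) and Markov's inequality.

(ii) Let $P$ be the spectral projection of $S$ for $[0,A_\delta+\eps/2]$. By
Theorem~\ref{mp}(i), with probability tending to one $\tau(P)$ is larger than a
positive constant that depends only on $\delta$ and $\eps$. By \eqref{norms},
$$
\sqrt{A\,\tau(P)}\le\sqrt\delta\,\|P\tilde g\|
\le\sqrt{(A_\delta+\eps/2)\,\tau(P)}+\sqrt\delta\,\eps' .
$$
For small $\eps'$ this gives $A\le A_\delta+\eps$. The projection for
$[B_\delta-\eps/2,\infty)$ gives the estimate for $B$ in the same way.

(iii) For $\delta=1$, formula \eqref{norms} shows that $S_{h'}=I$ implies
$\|h'\|=1$. So $\cG(h',\Lambda)$ is an orthonormal basis exactly when
$S_{h'}=I$. In this case \eqref{norms} and \eqref{polar} give
$$
|\langle g,h'\rangle|\le\|S^{1/4}h\|\,\|S^{1/4}h'\|=\tau(S^{1/2}),
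$$
with equality for $h'=h$. Finally,
$\int\sqrt t\,d\omega_1=\frac1{2\pi}\int_0^4\sqrt{4-t}\,dt=8/(3\pi)$.
\end{proof}

For the Gaussian we obtain a Lagrange-type sampling formula on all but an
exponentially small part of the Bargmann-Fock space.

\begin{cor}\label{lagrange}
Let $\Lambda$ be a random real or complex lattice of density $\delta>1$, and let
$0<\eps<A_\delta$. For large $d$, with probability at least $1-e^{-c'd/2}$, there
exist a closed subspace $\mathcal V\subseteq\cF^2_d$, invariant under the
$\beta_\lambda$, and a function $G\in\mathcal V$ with the following properties.

(i) The sampling inequalities hold on $\mathcal V$ with bounds $A_\delta-\eps$ and
$B_\delta+\eps$, and
$$
F(z)=\sum_{\lambda\in\Lambda}F(\lambda)\,e^{\pi\bar\lambda\cdot z-\pi|\lambda|^2}
G(z-\lambda),\qquad F\in\mathcal V .
$$

(ii) For every $F\in\cF^2_d$, the mean value of
$\operatorname{dist}(\beta_zF,\mathcal V)^2$ over $z\in\cd/\Lambda$ is at most
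$e^{-c'd/2}\|F\|^2$.
\end{cor}

\begin{proof}
Let $S$ be the frame operator of $g=1$, and let $P$ be its spectral projection for
$K_\eps$. Take for $\mathcal V$ the range of $P$, and $G=(S|_{\mathcal V})^{-1}P1$.
Then (i) follows from
$\langle F,\beta_\lambda1\rangle=F(\lambda)e^{-\pi|\lambda|^2/2}$. By
\eqref{trace}, the mean value in (ii) is $\tau(I-P)\|F\|^2$. It is estimated by
Theorem~\ref{mp}(ii) and Markov's inequality.
\end{proof}

Our results are asymptotic in $d$ and do not decide whether an individual
lattice in low dimension is sampling. They also leave a gap between
Theorems~\ref{main} and~\ref{mp}. At a fixed density we have shown that the
spectrum outside $K_\eps$ has exponentially small weight, but not that it is
empty. We expect that it is empty with high probability for the Gaussian. A
proof along the lines of Lemma~\ref{norm} would need moments of order much
larger than $d\log d$, and these lie outside the range of
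Proposition~\ref{rogers}.

\begin{thebibliography}{99}

\bibitem{BT} B.~Babadi and V.~Tarokh. Spectral distribution of random matrices
from binary linear block codes. \emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem{Bek} B.~Bekka. Square integrable representations, von Neumann algebras
and an application to Gabor analysis. \emph{J. Fourier Anal. Appl.} 10, 2004.

\bibitem{Biane} P.~Biane. Some properties of crossings and partitions.
\emph{Discrete Math.} 175, 1997.

\bibitem{Bor} C.~Bordenave. A new proof of Friedman's second eigenvalue theorem
and its extension to random lifts. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53,
2020.

\bibitem{BW} T.~Brady and C.~Watt. A partial order on the orthogonal group.
\emph{Comm. Algebra} 30, 2002.

\bibitem{CP} A.~Caragea and G.~Pfander. Schwartz-class Gabor windows and the
Balian-Low classification. arXiv:2609.06255.

\bibitem{CH} J.~Conrad and K.~Holm. Lattice moments and quantum designs.
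arXiv:2610.40481.

\bibitem{DLT} J.~de Dios Pont, L.~Liehr, and M.~A. Taylor. On the existence
problem of regular Gabor frames. arXiv:2606.26052.

\bibitem{Ed} J.~Edmonds. Lehman's switching game and a theorem of Tutte and
Nash-Williams. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem{FK} H.~G. Feichtinger and W.~Kozek. Quantization of TF
lattice-invariant operators on elementary LCA groups. In \emph{Gabor Analysis
and Algorithms}. Birkh\"auser, 1998.

\bibitem{Fr} J.~Friedman. A proof of Alon's second eigenvalue conjecture and
related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.

\bibitem{GSV} N.~Gargava, V.~Serban, and M.~Viazovska. Moments of the number of
points in a bounded set for number field lattices. arXiv:2308.15275.

\bibitem{G2} K.~Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}.
Birkh\"auser, 2001.

\bibitem{G1} K.~Gr\"ochenig. Multivariate Gabor frames and sampling of entire
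functions of several variables. \emph{Appl. Comput. Harmon. Anal.} 31, 2011.

\bibitem{GL} K.~Gr\"ochenig and Yu.~Lyubarskii. Sampling of entire functions of
several complex variables on a lattice and multivariate Gabor frames.
arXiv:1905.09927.

\bibitem{JL} M.~S. Jakobsen and J.~Lemvig. Density and duality theorems for
regular Gabor frames. \emph{J. Funct. Anal.} 270, 2016.

\bibitem{Jan} A.~J. E.~M. Janssen. Duality and biorthogonality for
Weyl-Heisenberg frames. \emph{J. Fourier Anal. Appl.} 1, 1995.

\bibitem{Kim} S.~Kim. Adelic Rogers integral formula. \emph{J. London Math.
Soc.}, 2024. arXiv:2205.03138.

\bibitem{Lieb} E.~H. Lieb. Integral bounds for radar ambiguity functions and
Wigner distributions. \emph{J. Math. Phys.} 31, 1990.

\bibitem{LW} F.~Luef and X.~Wang. Gaussian Gabor frames, Seshadri constants and
generalized Buser-Sarnak invariants. \emph{Geom. Funct. Anal.} 33, 2023.

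\bibitem{L1} Yu.~Lyubarskii. Frames in the Bargmann space of entire functions.
In \emph{Entire and Subharmonic Functions}, Adv. Soviet Math. 11, 1992.

\bibitem{NS} A.~Nica and R.~Speicher. \emph{Lectures on the Combinatorics of Free
Probability}. Cambridge University Press, 2006.

\bibitem{ORW} O.~Ordentlich, O.~Regev, and B.~Weiss. Bounds on the density of
smooth lattice coverings. Preprint, 2023.

\bibitem{Rog} C.~A. Rogers. Mean values over the space of lattices. \emph{Acta
Math.} 94, 1955.

\bibitem{SW} K.~Seip and R.~Wallst\'en. Density theorems for sampling and
interpolation in the Bargmann-Fock space II. \emph{J. Reine Angew. Math.} 429,
1992.

\bibitem{SS} A.~Str\"ombergsson and A.~S\"odergren. On the generalized circle
problem for a random lattice in large dimension. arXiv:1611.06332.

\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge
University Press, 2018.

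\bibitem{Wall} G.~E. Wall. The structure of a unitary factor group. \emph{Publ.
Math. IH\'ES} 1, 1959.

\end{thebibliography}

\end{document}
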